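# The cost of preserving a geometry exactly: optimal contact and symplectic integrators, and volume preservation without integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-step methods that evaluate a Hamiltonian or a vector field, with finitely many derivatives, at finitely many points near the current state. If such a method is contact for all Hamiltonians on $\mathbb R^{2n+1}$, or symplectic for all Hamiltonians on $\mathbb R^{2n}$, it must solve a coupled system of at least $n$ equations. In particular it cannot be explicit. Discrete Herglotz integrators attain this bound at every order. For volume preservation we construct, in every dimension and of every order, an exactly volume-preserving method with one evaluation point, one scalar equation and no integrals. Finally, we prove that no aromatic B-series method with finitely many stages and derivatives preserves volume in all dimensions.

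## 1. Introduction

We consider three classes of differential equations $\dot x=X_H(x)$ on $\mathbb R^d$, each specified by a smooth *datum* $H$.

- **Contact.** Here $d=2n+1$, $\eta=dz-p\cdot dq$, and $X_H=(H_p,\,-H_q-pH_z,\,p\cdot H_p-H)$. A map $\Phi$ preserves the structure if $\Phi^*\eta=\sigma\eta$ with $\sigma\ne0$.
- **Symplectic.** Here $d=2n$ and $X_H=(H_p,-H_q)$. The structure is $dq\wedge dp$.
- **Volume.** The datum is a divergence-free field $f=X_H$, and the condition is $\det D\Phi=1$.

The discrete Herglotz principle [1, 2] gives exactly contact integrators, at the price of an implicit system in each step. We ask whether some other method could be cheaper, and answer this for all three geometries.

### Previous results

*Contact and symplectic methods.* Implicit contact methods come from generating functions [3], variational principles [1, 2] and Jacobi geometry [4]. Explicit splittings are known for special Hamiltonians [5]; see [6] for recent work on the nonseparable case.

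Explicit Runge–Kutta and partitioned Runge–Kutta methods are not symplectic for general $H$ [7, Ch. VI], and neither are genuinely multi-derivative Runge–Kutta methods [8]. These obstructions concern particular families of formulas. Explicit methods can be symplectic in a doubled phase space [9], and an implicit projection makes such methods symplectic in the original space [10]. Mei, Wu and Jiang [11] describe the existence of general explicit symplectic methods as an open problem and propose a positive answer by explicit projection.

*Volume-preserving methods.* The known general methods are those of Feng–Shang [12] and Shang–Quispel [13, 14]; see [15]. They require exact antiderivatives of expressions in $f$. No B-series method other than the exact flow preserves volume [16, 17].

Munthe-Kaas and Verdier [18] asked whether an *aromatic* B-series method can do so. Laurent, McLachlan, Munthe-Kaas and Verdier [19] described the formal volume-preserving aromatic series (see also [20]) and ruled out aromatic Runge–Kutta methods. Whether a more general scheme realizes one of these series was left open.

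### The class of methods

Let $j^kH(y)$ consist of the point $y$ and all derivatives of $H$ of order at most $k$ at $y$. A **scheme** with $s$ stages and derivative order $k$ is a rule

$$
y_i=x+hG_i(h,x,J_1,\dots,J_s),\qquad J_i=j^kH(y_i),\qquad
\Phi_{h,H}(x)=x+hF(h,x,J_1,\dots,J_s). \tag{1}
$$

Here $G_i$ and $F$ are arbitrary smooth functions, independent of $H$ and defined near $\{h=0\}$. For small $h$ the stage equations have a unique solution near $x$.

The scheme is *consistent* if $\Phi_{h,H}=\mathrm{id}+hX_H+O(h^2)$. It *preserves the structure* if, for every datum and every compact set, $\Phi_{h,H}$ does so on that set for all small $h>0$.

The scheme has **width at most $m$** if for each $i$ there is a smooth $\mathbb R^m$-valued function $U_i(h,x,J_1,\dots,J_s)$ such that

$$
G_1,\dots,G_i\ \text{ are smooth functions of }\ (h,x,J_1,\dots,J_{i-1},U_i). \tag{2}
$$

Width $0$ means that the scheme is explicit. Suppose a method solves, one after another, systems $u=U(h,x,J_1,\dots)$ of at most $m$ scalar equations, and computes each stage from $u$ and the earlier stages. Then it has width at most $m$: take for $U_i$ the right side of the system being solved at stage $i$. Operations that need no new evaluation of $H$, such as linear solves and matrix exponentials, are free.

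The class (1) contains Runge–Kutta, partitioned, multi-derivative, Taylor, Rosenbrock and exponential Rosenbrock methods, and their compositions.

### New results

**Theorem 1.** *Let $n\ge1$. Every consistent contact scheme on $\mathbb R^{2n+1}$ and every consistent symplectic scheme on $\mathbb R^{2n}$ has width at least $n$. In both cases, one-stage schemes of every order attain width $n$.*

The lower bound is the new part. It shows, for example, that an explicit doubled-phase-space step followed by a fixed smooth projection cannot be a symplectic map of $\mathbb R^{2n}$ for all $H$.

Let $\ell(d)$ be the least $\ell$ for which the free $\ell$-step nilpotent Lie algebra on two generators has dimension at least $d$. Then $\ell(3)=2$, and $\ell(d)\sim\log_2d$ by Witt's formula.

**Theorem 2.** *Let $d\ge3$ and $r\ge1$.*

*(a) There is a volume-preserving scheme on $\mathbb R^d$ of order $r$ with one stage, width $1$ and derivative order at most $r+2\ell(d)-2$.*

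*(b) There is one of order $r$ with width $1$ and derivative order $\ell(d)-1$. In $\mathbb R^3$ it uses only $f$ and $Df$.*

*(c) No consistent volume-preserving scheme has width $0$, and none has derivative order $0$.*

Thus the least possible width is $n$ for contact, $n$ for symplectic and $1$ for volume-preserving schemes.

The schemes of Theorem 2 are not affine equivariant. An **aromatic scheme** is a formal scheme (1) in which $hG_i$ and $hF$ are arbitrary infinite linear combinations of vector-valued complete contractions of the tensors $hf^{(m)}(y_j)$, with $m\le k$ and $j\le s$. By classical invariant theory, as in [18], all smooth $GL_d$-equivariant functions of these tensors have such expansions.

**Theorem 3.** *For every $k$ there is $d_0(k)$ such that, for $d\ge d_0(k)$, no consistent aromatic scheme of derivative order $k$ preserves volume on $\mathbb R^d$, even as a formal series in $h$. The coefficients and the number of stages may depend on $d$.*

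So the question of [18] has a negative answer for dimension-independent methods with finitely many stages and derivatives. This includes aromatic versions of exponential Rosenbrock methods.

**Notation.** For a skew matrix field $\Psi$, put

$$
\operatorname{Div}\Psi=\sum_{i<j}\big((\partial_j\Psi_{ij})\,\partial_i-(\partial_i\Psi_{ij})\,\partial_j\big). \tag{3}
$$

Each summand is divergence-free. By the Poincaré lemma, every divergence-free polynomial field is $\operatorname{Div}\Psi$ for a polynomial $\Psi$. By cutting off $\Psi$, we can realize every divergence-free jet by a divergence-free field supported in a small ball, linearly in the jet.

## 2. Reduction to one evaluation point

For a function $A$ of jets, write $A[H](y)=A(j^kH(y))$.

**Lemma 4.** *Suppose a consistent scheme of width at most $m$ preserves the structure. Then there are $h>0$, a datum $H_0$, a ball $\mathcal U$ with centre $\bar y$, and smooth $\mathbb R^d$-valued maps $A,B$ defined near $j^kH_0(\bar y)$, with the following properties.*

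1. *Let $H$ be near $H_0$, with $H-H_0$ supported in $\mathcal U$. On a fixed neighbourhood of $\bar y$, the map $A[H]$ is a local diffeomorphism and $B[H]\circ A[H]^{-1}$ preserves the structure.*
2. *For some variation of $H_0$ supported in $\mathcal U$, the first variations satisfy $\delta B\ne DB\,(DA)^{-1}\delta A$ at $\bar y$.*
3. *We have $A(J)=X(y,u(J))$, where $y$ is the base point of $J$, the maps $X,u$ are smooth, and $u$ takes values in $\mathbb R^m$.*

*Proof.* Give the data the $C^\infty$ topology. The stage equations are solvable for a range of $h$ that is locally uniform in $H$, and preservation of the structure is a closed condition. By Baire's theorem there is therefore a neighbourhood $\mathcal N$ of some $(h,x,H)=(0,x_*,H_*)$ on which the structure is preserved whenever $h>0$.

Each Jacobian inverted below is invertible at $h=0$. There are finitely many of them, so we shrink $\mathcal N$ until all are invertible on it.

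Choose $\dot H$ with $X_{\dot H}(x_*)\neq0$. By consistency,

$$\partial_t|_{t=0}\Phi_{h,H+t\dot H}(x)=h\big(X_{\dot H}(x)+O(h)\big).$$

We may assume that this is nonzero on $\mathcal N\cap\{h>0\}$.

Choose $(h,x_0,H_0)$ in that set with the largest possible number of distinct stage points. At nearby triples, distinct stage points stay distinct. By maximality, equal stage points then stay equal.

The first variation of $\Phi(x_0)$ is a nonzero linear function of the jets of the variation of $H$ at the distinct stage points. So it is nonzero for some variation supported in a small ball $\mathcal U$ around one stage point $\bar y$. We take $\mathcal U$ so small that its closure contains no other stage point. Let $I$ be the set of stages located at $\bar y$, and let $i=\min I$.

In (1), replace $J_j$ for $j\in I$ by one free jet $J$ with base point $y$. For $j\notin I$, put $J_j=j^kH_0(y_j)$. Keep the stage equations with $j\notin I$ and the $i$-th equation $y=x+hG_i$. The implicit function theorem solves these for $x$ and $(y_j)_{j\notin I}$ in terms of $J$. Define $A(J)=x$ and $B(J)=x+hF$.

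For $H$ as in assertion 1 and $x$ near $x_0$, the true stages solve this system with $J=j^kH(y_i(x))$. The map $x\mapsto y_i(x)$ is a local diffeomorphism. Hence

$$\Phi_{h,H}\circ A[H]=B[H],$$

which proves assertion 1. Varying $H$ gives $\delta\Phi=\delta B-DB(DA)^{-1}\delta A$, which proves assertion 2.

No stage before $i$ belongs to $I$. So by (2), the first $i$ equations involve only $x,y_1,\dots,y_{i-1},y$ and $u=U_i$. Solving them for $(x,y_1,\dots,y_{i-1})$ gives $x=X(y,u)$. ∎

## 3. The lower bounds

We vary the highest derivatives of the datum, as in the classical proof of Bäcklund's theorem on jet transformations.

### 3.1 Setup

Put $\mathcal LK=K$ in the two Hamiltonian cases. In the volume case put $\mathcal LK=(\partial_jK)\partial_i-(\partial_iK)\partial_j$. By (3) and linearity, we can choose $i,j$ so that the variation in Lemma 4(2) has this form.

Substituting $H=H_0+\mathcal LK$ makes $A$ and $B$ functions of $y$ and of finitely many derivatives $K_\alpha$ of one scalar function. We work on a small open set $O$ of jets of $K$ of sufficiently high order. Define

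$$
D_i=\partial_{y_i}+\sum_\alpha K_{\alpha+e_i}\partial_{K_\alpha},\qquad
Z^j_\xi=\sum_{|\alpha|=j}\xi^\alpha\partial_{K_\alpha}\quad(\xi\in\mathbb R^d).
$$

The fields $Z^j_\xi$ commute, and for fixed $j$ they span all directions of order $j$. Also

$$[Z_\xi^{j+1},D_i]=\xi_iZ^j_\xi .$$

Write $D_u=\sum u_iD_i$, let $DA$ be the matrix with columns $D_iA$, and set

$$
M=DB\,(DA)^{-1},\qquad c_j(\xi)=Z^j_\xi B-MZ^j_\xi A .
$$

By Lemma 4(2), the polynomials $c_j$ do not all vanish on $O$. Let $\kappa$ be the largest index with $c_\kappa\not\equiv0$. Shrink $O$ to a box on which $c_\kappa$ is everywhere a nonzero polynomial in $\xi$.

By Lemma 4(1), $M$ is the derivative of a structure-preserving map that sends $A$ to $B$. In the volume case this gives $\det M=1$. In the contact case, let $\Pi$ be the bivector inverse to $d\eta|_{\ker\eta}$. It has rank $2n$ and kernel $\mathbb R\eta$, and

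$$
M\Pi_AM^T=\sigma\Pi_B,\qquad \eta_BM=\sigma\eta_A. \tag{4}
$$

In the symplectic case the first equation holds with $\sigma=1$ and $\Pi$ the Poisson tensor.

When a point of $O$ is fixed, we write $\Pi$ for $(DA)^{-1}\Pi_A(DA)^{-T}$ and $\eta$ for $\eta_A\,DA$.

### 3.2 The maps $A$ and $B$ depend only on the $\kappa$-jet

Let $j\ge\kappa$ and $Z=Z^{j+1}_\xi$, and define $u$ by $ZA=D_uA$. Since $c_{j+1}=0$, we have $ZB=MZA=D_uB$. Applying $Z$ to $D_iB=MD_iA$ gives

$$(ZM)D_iA=\xi_i\,c_j(\xi)+(D_iM)ZA .$$

The expression $(D_iM)D_lA=D_iD_lB-MD_iD_lA$ is symmetric in $i$ and $l$. Hence

$$
(Z-D_u)A=(Z-D_u)B=0,\qquad \big((Z-D_u)M\big)DA=c_j(\xi)\,\xi^T. \tag{5}
$$

Take $j=\kappa$, fix a point of $O$, and put $\gamma(\xi)=(DB)^{-1}c_\kappa(\xi)$. Differentiate the structure equations along $Z-D_u$. In the volume case we get

$$\xi\cdot\gamma(\xi)=0. \tag{6}$$

In the contact case, $E=\gamma(\xi)\xi^T$ satisfies $E\Pi+\Pi E^T=\lambda\Pi$ and $\eta E=\lambda\eta$ for some scalar $\lambda$. If $\Pi\xi\ne0$, then $\xi$ is not a multiple of $\eta$, so the second equation forces $\lambda=0$. In the symplectic case the first equation holds with $\lambda=0$. In both cases it becomes $\gamma(\xi)\wedge\Pi\xi=0$, so

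$$
\gamma(\xi)=\psi(\xi)\,\Pi\xi\qquad\text{whenever }\Pi\xi\neq0, \tag{7}
$$

for a scalar $\psi(\xi)$.

The polynomial $\gamma$ is nonzero on a dense set, and $\operatorname{rank}\Pi\ge2$. So (6) or (7) shows that *the values of $c_\kappa$ do not lie on a single line through the origin*.

Now let $Z=Z^{\kappa+1}_\xi$ and $Z'=Z^{j+1}_\zeta$ with $j\ge\kappa$. Write $ZA=D_uA$ and $Z'A=D_wA$. Cross-differentiating $ZB=MZA$ and $Z'B=MZ'A$ gives $(ZM)Z'A=(Z'M)ZA$. By (5) and the symmetry noted above, this is

$$
(\xi\cdot w)\,c_\kappa(\xi)=(\zeta\cdot u)\,c_j(\zeta).
$$

Fix $\zeta$, and hence $w$. If $w\neq0$, every $c_\kappa(\xi)$ is a multiple of $c_j(\zeta)$, which we have just excluded. So $Z'A=0$, and $Z'B=MZ'A=0$. Thus $A$ and $B$ depend only on the $\kappa$-jet of $K$.

### 3.3 The rank of the feedback

Fix a point of $O$ and put

$$a(\xi)=(DA)^{-1}Z^\kappa_\xi A,\qquad b(\xi)=(DB)^{-1}Z^\kappa_\xi B .$$

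Then $b-a=\gamma\not\equiv0$. By Lemma 4(3),

$$
m\ \ge\ \dim\operatorname{span}\{a(\xi):\xi\in\mathbb R^d\}. \tag{8}
$$

Add $t_1\xi^\alpha+t_2\zeta^\alpha$ to each $K_\alpha$ with $|\alpha|=\kappa+1$. By §3.2, this leaves $A$ and $B$ unchanged. It multiplies $DA$ and $DB$ on the right by $I+\mathcal A$ and $I+\mathcal B$, where

$$
\mathcal A=t_1a(\xi)\xi^T+t_2a(\zeta)\zeta^T,\qquad
\mathcal B=t_1b(\xi)\xi^T+t_2b(\zeta)\zeta^T .
$$

So for small $t_1,t_2$, the matrix $g=(I+\mathcal B)(I+\mathcal A)^{-1}$ preserves the linear structure at our point.

*Volume case.* Suppose $m=0$. Then $a=0$, so $\det(I+\mathcal B)=1$. The coefficients of $t_1$, $t_2$ and $t_1t_2$ give

$$\big(\xi\cdot b(\zeta)\big)\big(\zeta\cdot b(\xi)\big)=0 .$$

A polynomial ring has no zero divisors, so $b=0$. This contradicts $b-a\not\equiv0$ and proves the first half of Theorem 2(c).

*Contact and symplectic cases.* Let $\Omega$ be the open dense set on which $\Pi\xi\ne0$ and $\gamma(\xi)\ne0$. Put $\tilde a=a/\psi$ on $\Omega$. Take $\xi,\zeta\in\Omega$. After rescaling $t_1$ and $t_2$, equation (7) gives

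$$
\mathcal A=t_1\tilde a(\xi)\xi^T+t_2\tilde a(\zeta)\zeta^T,\qquad
\mathcal B-\mathcal A=\Pi\Sigma,\qquad \Sigma=t_1\xi\xi^T+t_2\zeta\zeta^T .
$$

Thus $g=I+\Pi N$ with $N=\Sigma(I+\mathcal A)^{-1}$. In the contact case $\eta g=\eta$, so the conformal factor of $g$ is $1$. In both cases $g\Pi g^T=\Pi$, that is,

$$\Pi\,(N-N^T-N\Pi N^T)\,\Pi=0 .$$

The quadratic part of this equation is $\Pi(\mathcal A^T\Sigma-\Sigma\mathcal A-\Sigma\Pi\Sigma)\Pi=0$. Its $t_1t_2$ coefficient is

$$
\big(\zeta\cdot\tilde a(\xi)-\xi\cdot\tilde a(\zeta)-\xi^T\Pi\zeta\big)\;\Pi(\xi\zeta^T-\zeta\xi^T)\Pi=0 .
$$

The matrix factor is nonzero on a dense set, so the scalar factor vanishes on $\Omega\times\Omega$.

Let $\zeta$ run through a basis contained in $\Omega$. This shows that $\tilde a(\xi)=L\xi$ for a matrix $L$. The same identity then reads

$$L^T-L=\Pi .$$

Hence $2\operatorname{rank}L\ge\operatorname{rank}\Pi=2n$. The vectors $a(\xi)=\psi(\xi)L\xi$, for $\xi\in\Omega$, span the image of $L$. By (8), $m\ge n$. This proves the lower bound in Theorem 1. ∎

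The argument is local. It applies to any scheme that preserves the structure for a nonempty open set of data, such as the Hamiltonians with $H_{pp}>0$ on a given closed ball.

### 3.4 Volume preservation needs derivatives

**Lemma 5.** *Let $X,Y$ be $N\times N$ matrices over a field of characteristic zero, with $N\ge3$. If $\operatorname{tr}(XT)^j=\operatorname{tr}(YT)^j$ for $j=2,3$ and all traceless $T$, then $X=Y$.*

*Proof.* Take $T=v\xi^T$ with $\xi\cdot v=0$. The numbers $\xi^TXv$ and $\xi^TYv$ have equal squares and equal cubes, so they are equal. Hence every vector is an eigenvector of $Y-X$, and $Y-X=cI$.

Suppose $c\ne0$, and put $Z=(X+Y)/2$. The case $j=2$ gives $\operatorname{tr}(ZT^2)=0$. Polarize this identity and use matrix units. The pairs $(E_{ab},E_{be})$ with $a,b,e$ distinct show that $Z$ is diagonal. The pairs $(E_{ab},E_{ba})$ give $Z_{aa}+Z_{bb}=0$ for $a\ne b$. So $Z=0$.

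The case $j=3$ now gives $\operatorname{tr}T^3=0$, which fails for $T=\operatorname{diag}(1,1,-2,0,\dots,0)$. ∎

Consider a consistent volume-preserving scheme with $k=0$. The maps $A,B$ of Lemma 4 are functions of $y$ and $v=f(y)$. Change $Df(\bar y)$ by a small traceless matrix $T$, keeping $f(\bar y)$ fixed. Then $\det DA=\det DB$ gives

$$\det(I+XT)=\det(I+YT),\qquad X=(DA)^{-1}A_v,\quad Y=(DB)^{-1}B_v .$$

Taking logarithms and applying Lemma 5 gives $X=Y$. This contradicts Lemma 4(2) and completes the proof of Theorem 2(c). ∎

## 4. Discrete Herglotz integrators attain the bound

This section uses known ideas: generating functions [3] and modified Hamiltonians [21]. Given a function $S$, define $(q,p,z)\mapsto(Q,P,Z)$ by

$$
P=p-h(S_q+pS_z),\qquad Q=q+hS_p,\qquad Z=z+h(P\cdot S_p-S), \tag{9}
$$

where $S$ and its derivatives are evaluated at the single stage $(q,P,z)$. Only the $n$ equations for $P$ are implicit. Since $Z=z+P\cdot(Q-q)-hS$,

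$$
dZ-P\cdot dQ=(1-hS_z)\,dz-(P+hS_q)\cdot dq=(1-hS_z)(dz-p\cdot dq).
$$

So the map is contact. When $S_{pp}$ is invertible, it is the discrete Hamiltonian flow $\mathbb F^+L_d\circ(\mathbb F^-L_d)^{-1}$ of [2] for the Herglotz Lagrangian

$$L_d(q,Q,z)=\operatorname{crit}_P\,[\,P\cdot(Q-q)-hS(q,P,z)\,].$$

The choice $S=H$ gives order one. Suppose that $S=H+hH_1+\dots+h^{r-1}H_{r-1}$ gives order $r$, where each $H_j$ is a polynomial in $p$ and the derivatives of $H$. Let $\varphi_h$ be the exact flow. Then

$$\varphi_{-h}\circ\Phi_h=\mathrm{id}+h^{r+1}E+O(h^{r+2}),$$

and the components of $E$ are polynomials of the same kind.

This map is contact, so $E$ is a contact vector field, and therefore $E=X_{-\eta(E)}$. Adding $h^rH_r$ to $S$ changes $\Phi_h$ by $h^{r+1}X_{H_r}+O(h^{r+2})$. So the choice $H_r=\eta(E)$ gives order $r+1$.

If $H$ does not depend on $z$, neither does $S$, and $(q,p)\mapsto(Q,P)$ is symplectic. This completes the proof of Theorem 1. ∎

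## 5. Volume preservation without integrals

### 5.1 The method in three dimensions

We use a contact structure as an auxiliary device. Write a divergence-free field on $\mathbb R^3$ as $f=f^q\partial_q+f^p\partial_p+f^z\partial_z$, and put

$$c=\eta(f)=f^z-pf^q,\qquad u=f^p+c_q+pc_z,\qquad v=f^q-c_p .$$

Comparing components gives

$$
f=\big[u\,\partial_p+v\,(\partial_q+p\,\partial_z)\big]+\big[c_p\partial_q-c_q\partial_p\big]+\big[(pc)_p\partial_z-(pc)_z\partial_p\big].
$$

The last two pieces are planar Hamiltonian fields, which symplectic Euler integrates with exact volume preservation. The first piece is therefore divergence-free too: $u_p+v_q+pv_z=0$. Integrate it by

$$P=p+hu,\qquad Q=q+hv,\qquad Z=z+hPv,$$

with $u,v$ evaluated at $(q,P,z)$. The Jacobian determinant of this step is

$$\frac{1+h(v_q+Pv_z)}{1-hu_p}=1 .$$

The composition of the three steps is consistent, preserves volume, and uses only $f$ and $Df$.

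The decomposition is the mechanism behind Rumin's complex [22] and Gromov's algebraic solution of underdetermined linear equations [23, §2.3.8]. The step adapts the Shang–Quispel construction [13, 14] to two directions that do not commute.

### 5.2 Three lemmas

By a *bracket* of two fields $V,W$ we mean $[X_1,[X_2,\dots,[X_{j-1},X_j]\dots]]$ with each $X_i\in\{V,W\}$. Its *length* is $j\ge1$.

**Lemma 6.** *There are divergence-free polynomial fields $V,W$ on $\mathbb R^d$, with polynomial flows, such that $d$ of their brackets of length at most $\ell(d)$ form a global frame.*

*Proof.* Take the free $\ell(d)$-step nilpotent Lie algebra on two generators. Divide it by a subspace of its top layer, which is central, to get dimension $d$. The Baker–Campbell–Hausdorff formula makes the quotient a group with polynomial multiplication.

Let $V,W$ be the left-invariant fields of the two generators. Their flows are right translations, which have unipotent Jacobian. Their brackets span the Lie algebra. ∎

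**Lemma 7.** *Let $V,W$ be divergence-free, and suppose brackets $Y_1,\dots,Y_d$ of length at most $\ell$ form a frame. Then every vector field $R$ decomposes as*

$$R=\mathsf u(R)\,V+\mathsf v(R)\,W+\operatorname{Div}\Psi(R),$$

*where $\mathsf u,\mathsf v$ are linear differential operators of order at most $\ell-1$, and $\Psi$ is a skew-matrix-valued one of order at most $\ell-2$. Their coefficients are universal polynomials in $1/\det(Y_1,\dots,Y_d)$ and the derivatives of $V,W$ of order at most $2\ell-2$. In particular,*

$$V\mathsf u(R)+W\mathsf v(R)=\operatorname{div}R. \tag{10}$$

*Proof.* Write $R=\sum c_iY_i$ by Cramer's rule. For divergence-free fields $X,Y$ and a function $c$, the product rule gives

$$c\,[X,Y]=(Yc)\,X-(Xc)\,Y-\operatorname{Div}\big(c\,(XY^T-YX^T)\big).$$

Apply this with $X\in\{V,W\}$ and $Y$ a bracket, noting that all brackets are divergence-free. The first and third terms have the required form. The second has a shorter bracket and one more derivative in its coefficient. The process stops after at most $\ell-1$ rounds. Taking divergences gives (10). ∎

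**Lemma 8.** *Let $V,W$ be divergence-free, with flows $\varphi^V,\varphi^W$. For functions $u,v$ and a smooth map $\Theta$, put*

$$A(y)=\varphi^V_{-hu(y)}(y),\qquad B(y)=\varphi^W_{hv(y)}(\Theta(y)),\qquad W_\Theta=\operatorname{adj}(D\Theta)\,W\circ\Theta .$$

*Then $W_\Theta$ is divergence-free, and*

$$\det DA=1-h\,Vu,\qquad \det DB=\det D\Theta+h\,W_\Theta v. \tag{11}$$

*Proof.* The first claim is the Piola identity. A flow preserves its own generator, so

$$DB=D\varphi^W\,\big(D\Theta+h\,W(\Theta)\,\nabla v^T\big).$$

Now use $\det D\varphi^W=1$ and the formula for the determinant of a rank-one update. The computation for $A$ is the same. ∎

To evaluate $B\circ A^{-1}$ at $x$, solve the **single scalar equation**

$$\mu=u\big(\varphi^V_{h\mu}(x)\big),$$

put $y=\varphi^V_{h\mu}(x)$, and return $B(y)$. Suppose $u$, $v$ and $(\Theta-\mathrm{id})/h$ are smooth functions of $h$ and a jet of $f$. Then this procedure is a scheme (1) with one stage and width at most $1$.

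### 5.3 Proof of Theorem 2(b)

Take $V,W$ from Lemma 6. By Lemma 7 and (3), $f$ is a finite sum of divergence-free fields $uV'+vW'$. Each pair $(V',W')$ is either $(V,W)$ or a pair of coordinate fields. The coefficients $u,v$ involve derivatives of $f$ of order at most $\ell(d)-1$.

Apply Lemma 8 to each piece with $\Theta=\mathrm{id}$. Since $V'u+W'v=0$, the two determinants in (11) agree. So the step preserves volume, and it is consistent with its piece. Composing the steps gives a scheme of order one.

The adjoint $\Phi_{-h}^{-1}$ of a step is the same step with $(V',u)$ and $(W',v)$ exchanged. Symmetric composition and the triple jump [7, §II.4] therefore give every order, with the same width and derivative order. ∎

### 5.4 Proof of Theorem 2(a)

Let $\Theta=\mathrm{id}+\theta$ be the Taylor polynomial of degree $r$ in $h$ of the flow of $f$. It involves derivatives of $f$ of order at most $r-1$. The Piola identity gives

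$$\det D\Theta-1=\operatorname{div}\int_0^1\operatorname{adj}(I+tD\theta)\,\theta\,dt .$$

The integrand is polynomial in $t$. So the integral is an explicit polynomial in $h$ and the $r$-jet of $f$.

The exact flow preserves volume, so $\det D\Theta=1+O(h^{r+1})$. The terms of degree at most $r$ in $h$ therefore have zero divergence. Dropping them gives

$$\det D\Theta=1+h^{r+1}\operatorname{div}R,$$

where $R$ is again a polynomial in $h$ and the $r$-jet of $f$.

At $h=0$ we have $W_\Theta=W$. So for small $h$ the chosen brackets of $V$ and $W_\Theta$ still form a frame. Let $\mathsf u,\mathsf v$ be the operators of Lemma 7 for the pair $(V,W_\Theta)$, and put

$$u=-h^r\,\mathsf u(R),\qquad v=-h^r\,\mathsf v(R).$$

Near $h=0$ these are smooth functions of $h$ and the jet of $f$ of order $r+2\ell(d)-2$. By (10) and (11),

$$\det DB-\det DA=h^{r+1}\operatorname{div}R+h\,(Vu+W_\Theta v)=0 .$$

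Thus $B\circ A^{-1}$ preserves volume exactly. It equals $\Theta+O(h^{r+1})$, so it has order $r$. ∎

## 6. Proof of Theorem 3

A complete contraction is encoded by an *aromatic tree*. This is a rooted tree together with finitely many *aromas*, which are connected directed graphs with one outgoing edge at each vertex. Each aroma has exactly one cycle. A vertex with $m$ incoming edges stands for $f^{(m)}$.

If the root of a tree $\tau$ carries the subtrees $\tau_1,\dots,\tau_m$, we write $\tau=[\tau_1,\dots,\tau_m]$ and $f_\tau=f^{(m)}(f_{\tau_1},\dots,f_{\tau_m})$. All identities in this section are identities of formal series.

Suppose that consistent volume-preserving aromatic schemes of derivative order $k$ exist in arbitrarily large dimensions.

### Step 1. Reduction to one stage

Fix such a scheme on $\mathbb R^d$, with $d\ge2$. Merge any two stages that agree for all divergence-free $f$. Absorb $h$ into $f$ and take $x=0$.

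Let $\mathcal W$ be the space of divergence-free polynomial fields of degree at most some large number. The stages $y_i$ are then pairwise distinct formal power series on $\mathcal W$. Let $\mathbb K$ be the fraction field of the ring of such series.

Let $\mathbf J$ list the derivatives of $f$ of order at most $k+1$ at $y_1,\dots,y_s$. It takes values in $E^s$, where $E$ is the vector space of divergence-free $(k+1)$-jets at a point. The chain rule gives $\det D\Phi=\Delta(\mathbf J)$ for a formal series $\Delta$ on $E^s$. We claim that $\Delta=1$, so that the jets at different stages may be treated as independent.

A variation $\dot f\in\mathcal W$ gives

$$(I-\mathcal M)\,\dot{\mathbf J}=\big(j^{k+1}\dot f(y_i)\big)_{i\le s},$$

where the matrix $\mathcal M$ accounts for the motion of the stage points and has no constant term. Over $\mathbb K$, the right side is a surjective function of $\dot f$. Indeed, the points $y_i\in\mathbb K^d$ are distinct, so Hermite interpolation applies to the potential $\Psi$ in (3).

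Thus the Jacobian of $f\mapsto\mathbf J$ has full row rank over $\mathbb K$. If a formal series $\Gamma$ satisfies $\Gamma(\mathbf J)=0$, the chain rule then shows that every partial derivative of $\Gamma$ does too. Iterating and taking constant terms gives $\Gamma=0$. Taking $\Gamma=\Delta-1$ proves the claim.

By consistency, some $hf(y_i)$ has a nonzero coefficient in $hF$. Set the jets of all other stages equal to zero, and put $A=y-hG_i$ and $B=A+hF$. After rescaling $h$, we obtain aromatic series

$$
A=y+\sum_\gamma a_\gamma h^{|\gamma|}f_\gamma,\qquad B=y+\sum_\gamma b_\gamma h^{|\gamma|}f_\gamma,\qquad b_\bullet-a_\bullet=1 .
$$

Here $\bullet$ is the one-vertex tree, and all in-degrees are at most $k$. They satisfy

$$\det DA=\det DB\quad\text{for all divergence-free }f\text{ on }\mathbb R^d. \tag{12}$$

### Step 2. One solution for all dimensions

For each $d$, conditions (12) and $b_\bullet-a_\bullet=1$ form a system of polynomial equations over $\mathbb Q$ in the countably many unknowns $a_\gamma,b_\gamma$. The system for $d+1$ implies the system for $d$, as one sees by using $f\oplus0$.

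By assumption, every finite part of the union of these systems is solvable. So the union generates a proper ideal. The quotient by a maximal ideal containing it is a countable field of characteristic zero, which embeds in $\mathbb C$. We may therefore assume that one pair $A,B$, with complex coefficients, satisfies (12) in every dimension.

Let $A^0,B^0$ be obtained from $A,B$ by deleting all terms that contain an aroma. Let $\kappa\le k$ be the largest in-degree that occurs in $A^0$ or $B^0$.

### Step 3. Averaging removes the aromas

Let $N\ge3$. Let $g$ be a *strictly triangular* field on the torus $\mathbb T^N=\mathbb R^N/2\pi\mathbb Z^N$, meaning that $g_i$ depends only on $x_1,\dots,x_{i-1}$. Let $S(x)$ be a smooth periodic field of traceless $N\times N$ matrices. For each integer $\nu\ge1$, the field

$$f(x,w_1,\dots,w_\nu)=\big(g(x),\,S(x)w_1,\dots,S(x)w_\nu\big)$$

is divergence-free.

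For a tree $\tau=[\tau_1,\dots,\tau_m]$, induction gives $f_\tau=(g_\tau,P_\tau w_1,\dots,P_\tau w_\nu)$. Here $g_\tau$ is strictly triangular and

$$
P_\tau=S^{(m)}(g_{\tau_1},\dots,g_{\tau_m})+\sum_{i=1}^mS^{(m-1)}(g_{\tau_1},\dots,\widehat{g_{\tau_i}},\dots,g_{\tau_m})\,P_{\tau_i}. \tag{13}
$$

An aroma is the trace of a product of block triangular matrices. The $x$-block is strictly triangular, and the other $\nu$ diagonal blocks are equal and depend only on $x$. So each aroma is $\nu$ times a periodic function of $x$ that does not depend on $\nu$.

It follows that $A=(\alpha_\nu(x),P_\nu(x)w_1,\dots)$ and $B=(\beta_\nu(x),Q_\nu(x)w_1,\dots)$, where the coefficient of each power of $h$ is polynomial in $\nu$. Equation (12) becomes

$$\det D\alpha_\nu\,(\det P_\nu)^\nu=\det D\beta_\nu\,(\det Q_\nu)^\nu .$$

Coefficient by coefficient, this is a polynomial identity in $\nu$. We may therefore differentiate it at $\nu=0$.

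Strict triangularity gives $\det D\alpha_0=\det D\beta_0=1$. For every $\nu$, both $\det D\alpha_\nu$ and $\det D\beta_\nu$ have mean $1$ on the torus, because $\alpha_\nu-x$ and $\beta_\nu-x$ are periodic. Differentiating at $\nu=0$ and integrating therefore gives

$$\int_{\mathbb T^N}\log\det P\,dx=\int_{\mathbb T^N}\log\det Q\,dx. \tag{14}$$

Here $P=I+\sum_\tau a_\tau h^{|\tau|}P_\tau$ and $Q=I+\sum_\tau b_\tau h^{|\tau|}P_\tau$ involve only the coefficients of $A^0$ and $B^0$.

### Step 4. An oscillating perturbation

By (13), $P$ and $Q$ depend on the derivatives of $S$ up to order $\kappa$, and they are *affine* in $S^{(\kappa)}$. Adding $\xi^{\otimes\kappa}\otimes T$ to $S^{(\kappa)}$ adds $\Lambda_\tau(\xi)T$ to $P_\tau$, where

$$
\Lambda_\tau(\xi)=\delta_{m\kappa}\prod_{i=1}^m(\xi\cdot g_{\tau_i})\,I+\sum_{i=1}^mS^{(m-1)}(g_{\tau_1},\dots,\widehat{g_{\tau_i}},\dots,g_{\tau_m})\,\Lambda_{\tau_i}(\xi). \tag{15}
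$$

Put

$$X=P^{-1}\sum_\tau a_\tau h^{|\tau|}\Lambda_\tau(\xi),\qquad Y=Q^{-1}\sum_\tau b_\tau h^{|\tau|}\Lambda_\tau(\xi).$$

Take $0\ne\xi\in\mathbb Z^N$, a real traceless matrix $T$, and $\chi\in C^\infty(\mathbb T^N)$. Let $\phi$ be a trigonometric polynomial with $\phi^{(\kappa)}(t)=\cos t+\cos2t$. Apply (14) to

$$S+\varepsilon\lambda^{-\kappa}\chi(x)\,\phi(\lambda\,\xi\cdot x)\,T,$$

and let the integer $\lambda$ tend to infinity, separately in each coefficient of $h$ and $\varepsilon$.

The derivatives of the perturbation of order less than $\kappa$ tend uniformly to zero. Its $\kappa$-th derivative is $\varepsilon\chi\,\phi^{(\kappa)}(\lambda\xi\cdot x)\,\xi^{\otimes\kappa}\otimes T+O(\lambda^{-1})$. The square and the cube of $\phi^{(\kappa)}$ have nonzero means, $1$ and $3/4$. So the coefficients of $\varepsilon^2$ and $\varepsilon^3$ give

$$\int\chi^j\big(\operatorname{tr}(XT)^j-\operatorname{tr}(YT)^j\big)\,dx=0,\qquad j=2,3 .$$

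Since $\chi$ is arbitrary, the traces agree pointwise. These identities are polynomial in $T$, so Lemma 5 applies over $\mathbb C((h))$ and gives $X=Y$. This holds for nonzero integer $\xi$, and hence for all $\xi$.

### Step 5. A contradiction on trees

Choose $S=Dg$, which is traceless. Then (13) gives $P_\tau=Dg_\tau$, so $P=DA^0[g]$ and $Q=DB^0[g]$. By (15), $\Lambda_\tau(\xi)v$ is the derivative of $g_\tau$ with respect to the tensor $g^{(\kappa)}$ in the direction $\xi^{\otimes\kappa}\otimes v$. The tensor $g^{(\kappa)}(x)$ is itself a linear combination of such directions.

Let $\mathsf E$ multiply each tree by its number of vertices of in-degree $\kappa$, and let $\mathsf E$ annihilate the identity term. By Euler's identity, $X=Y$ implies

$$(DA^0)^{-1}\,\mathsf EA^0=(DB^0)^{-1}\,\mathsf EB^0. \tag{16}$$

Both sides are series of trees, because $Dg_\tau\cdot g_\sigma$ is the sum over all ways of grafting $\sigma$ onto a vertex of $\tau$.

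Trees are linearly independent on strictly triangular fields, by Butcher's standard test problem. Given $\tau$, number its vertices with children before parents, and let $g_i$ be the product of the $x_j$ over the children $j$ of $i$. The root component of $g_\sigma(0)$ is then nonzero exactly when $\sigma=\tau$. To make $g$ periodic, replace each $x_j$ by a periodic function equal to $x_j$ near $0$. To ensure $N\ge3$, add zero components.

Hence (16) is an identity of abstract tree series. Call its common value $u=\sum u_\sigma\sigma$. By the choice of $\kappa$, at least one of $\mathsf EA^0$ and $\mathsf EB^0$ is nonzero, so $u\ne0$.

The series $C=B^0-A^0$ is nonzero, since $b_\bullet-a_\bullet=1$. By (16),

$$\mathsf EC=DC\cdot u. \tag{17}$$

Let $\rho\le\kappa$ be the largest in-degree of a *root* in $C$. The left side of (17) contains no tree whose root has in-degree $\rho+1$. On the right side, such trees arise only by grafting onto a root of in-degree $\rho$.

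Identify $[\tau_1,\dots,\tau_m]$ with the monomial $t_{\tau_1}\cdots t_{\tau_m}$ in commuting variables indexed by trees. Let $C_\rho\ne0$ be the part of $C$ of degree $\rho$. The part of $DC\cdot u$ of degree $\rho+1$ is

$$C_\rho\cdot\sum_\sigma u_\sigma t_\sigma .$$

This is a product of two nonzero elements of an integral domain, so it is nonzero. That contradicts (17) and proves Theorem 3. ∎

## 7. Scope and remaining questions

Theorem 1 concerns general-purpose one-step methods of the form (1). It does not restrict methods for special families, such as separable Hamiltonians, or methods that preserve only a modified or extended structure.

In Theorem 2(a), the numbers of evaluation points and of equations do not depend on $d$, but the derivative order and the arithmetic cost do. We do not know whether the derivative order must grow with $d$ for schemes that are not aromatic.

The proof of Theorem 3 gives no explicit value of $d_0(k)$. It leaves open whether a fixed dimension $d\ge3$ admits a volume-preserving aromatic scheme of sufficiently high derivative order.
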